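# Exact solutions of the opaque set problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** A barrier, or opaque set, for a planar convex body is a set that meets every line meeting the body. We determine the shortest barrier for a family of convex bodies; to our knowledge it was previously known for none. A convex arc that turns through at most 5° is the unique shortest barrier for its convex hull. In particular, the shortest barrier for a triangle with an angle of at least 175° consists of its two shorter sides. The method also improves Jones's half-perimeter bound by an explicit amount for every convex body, and raises the lower bound for the unit square from 2.000063 to 2.01.

## 1. Introduction

Let $K\subset\mathbb R^2$ be a compact convex set with nonempty interior and perimeter $p$. We write $|X|$ for the length (one-dimensional Hausdorff measure) of a set $X$, and $b(K)$ for the infimum of the lengths of barriers for $K$. Barriers are arbitrary sets: they need not be connected, rectifiable, bounded or contained in $K$. The problem goes back to Mazurkiewicz [9] and Bagemihl [1].

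### Previous results

Dumitrescu, Jiang and Pach [3] approximate the shortest rectifiable barrier of a polygon within a factor $1.5867\ldots$. They also solve restricted versions, in which the barrier lies in $K$ and is connected or is a single arc.

For the unrestricted problem, Provan, Brazil, Thomas and Weng [10] note that shortest barriers are not even known to be rectifiable for any set other than a segment. Steinerberger [13] recorded in 2025 that the problem is open for every convex domain.

The basic lower bound is Jones's inequality $b(K)\ge p/2$ [5]. Kawamura, Moriyama, Otachi and Pach [6] proved that it is strict unless $K$ is a triangle, and Izumi [4] treated the equilateral triangle. The best bounds for the square and the disc are due to Kiderlen and Pausinger [7].

### New results

**Theorem 1.** *Let $\Gamma$ be a convex arc, not a segment, whose tangent turns through a total angle of at most $5^\circ$. Then $b(\operatorname{conv}\Gamma)=|\Gamma|$. Every barrier of this length is contained in $\Gamma$, up to a set of length zero.*

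**Corollary.** *If the two angles at one side of a convex polygon sum to at most $5^\circ$, the remaining sides form its shortest barrier. This applies to every triangle with an angle of at least $175^\circ$.*

The paper [3] ends by asking whether shortest barriers of $n$-gons have at most $n+c$ segments, whether they can be computed, and when they are interior. For every $n\ge3$, the corollary settles these questions on a nonempty open set of $n$-gons.

Let $Q$ be the largest area of a triangle or convex quadrilateral contained in $K$.

**Theorem 2.** *Every convex body satisfies*
$$b(K)\ \ge\ \frac p2+\frac{Q^2}{6p^3}\ \ge\ \frac p2+\frac{\operatorname{area}(K)^2}{15p^3}.$$

The second inequality follows from Sas's bound $Q\ge\frac2\pi\operatorname{area}(K)$ [12]. The correction term is sharp up to a constant factor: by Theorem 1, flat isosceles triangles have $b(K)-p/2\sim32Q^2/p^3$.

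**Theorem 3.** *Every barrier for the unit square has length greater than $2.01$.*

| Body | Previous lower bound | New lower bound |
|---|---|---|
| Unit square | $2+6.3\cdot10^{-5}$ [7] | $2.01$ |
| Unit disc | $\pi+1.076\cdot10^{-6}$ [7] | $\pi+0.0026$ |
| Unit equilateral triangle | $\frac32+5\cdot10^{-13}$ [4] | $\frac32+0.0011$ |

We do not determine $b(K)$ for these three bodies. Nor do we expect $175^\circ$ to be the true threshold. It cannot be lowered below $120^\circ$, where the Steiner tree becomes shorter than two sides.

### Method

The boundary of $K$, taken with weight $\frac12$, blocks almost every line through $K$ exactly once. Any improvement on Jones's bound must therefore show that a real barrier cannot imitate two half-transparent walls.

We view each point $(x,y)$ of the barrier as a particle that has position $x+ty$ at time $t$. Particles that pass one another create overlaps, and overlaps waste length. The main estimate, Lemma 4, says that if the waste is $W$, then all particles outside a set of mass $O(W)$ advance in rank by only $O(W)$. This linear dependence is what yields an exact result. Near an arc of turning angle $2\alpha$, wasting $W$ in most directions can save only $O(\alpha W)$ in the others.

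Lemma 2 is a continuous form of the device of pushing intervals apart in [6]. The use of maximal functions is related to Besicovitch's projection argument and to its quantitative version by Chang, Dąbrowski, Orponen and Villa [2].

## 2. Preliminaries

Call $B$ a *cover* of $K$ if it is a rectifiable Borel set of finite length and $\ell(B)$ contains almost all of $\ell(K)$ for every nonzero linear functional $\ell$. Put
$$n_\beta(x,y)=y\cos\beta-x\sin\beta .$$

**It suffices to treat covers.** A barrier of finite length lies in a Borel set of the same length. Let $B$ be the rectifiable part of that set. By Besicovitch's theorem [8, Ch. 18], the purely unrectifiable part has null projection in almost every direction. Hence $|n_\beta(K)\setminus n_\beta(B)|=0$ for almost every $\beta$.

For a finite union of compact arcs, this quantity is continuous in $\beta$. The set $B$ differs from such a union by arbitrarily small length, and projections do not increase length. So the quantity is continuous for $B$ too, and vanishes for all $\beta$. Thus $B$ is a cover.

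From now on $B$ is a cover, $ds$ is length on $B$, and $\tau=(\cos\varphi,\sin\varphi)$, $|\varphi|\le\pi/2$, is its tangent. All sets below are Borel or analytic, hence measurable. Put
$$m_\ell=|\ell(\tau)|\,ds,\qquad m_\beta=m_{n_\beta}=|\sin(\varphi-\beta)|\,ds .$$

By the area formula, the image under $\ell$ of $m_\ell$ restricted to $R\subset B$ has density $\#(R\cap\ell^{-1}(u))$. In particular $m_\ell(R)\ge|\ell(R)|$.

For a finite measure $m\ge m_\ell$ on $B$, call $W=m(B)-|\ell(K)|\ge0$ its *waste*. For every measurable $I\subset\mathbb R$,
$$|I\cap\ell(K)|\ \le\ m(\ell^{-1}I)\ \le\ |I|+W. \tag{1}$$
The upper bound is the lower bound applied to the complement of $I$. We also use the formulas of Crofton and Cauchy,
$$\int_0^\pi m_\beta(B)\,d\beta=2|B|,\qquad \int_0^\pi|n_\beta(K)|\,d\beta=p. \tag{2}$$

The next lemma, from [6], is needed only for Theorems 2 and 3.

**Lemma 1.** *If $K$ is seen under an angle at most $2\gamma<\pi$ from every point of $Y\subset B$, then $(1-\sin\gamma)|Y|\le|B|-p/2$.*

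*Proof.* Integrate $|\sin(\varphi-\beta)|$ over the directions $\beta\in[0,\pi)$ of the lines through a given point that meet $K$. The result is at most $2$ everywhere and at most $2\sin\gamma$ on $Y$. By (1) and (2), $p\le2|B\setminus Y|+2|Y|\sin\gamma$. ∎

## 3. Passing forces waste

Let $m\ge m_\ell$ and $R\subset B$. Say that $z$ is *crowded by $R$* for $(\ell,m)$ if
$$\ell(z)\in\ell(R)\qquad\text{or}\qquad \sup_{r>0}\frac{m\{z'\in R:\ 0\le\ell(z'-z)\le r\}}{r}\ge1 .$$

**Lemma 2.** *The crowded points of $B\setminus R$ have $m$-measure at most the waste $m(B)-|\ell(K)|$.*

*Proof.* F. Riesz's rising sun lemma [11] gives, for a finite measure $\lambda$ on $\mathbb R$ and $c>0$,
$$\Big|\Big\{u:\ \sup_{r>0}\lambda([u,u+r])/r>c\Big\}\Big|\le\lambda(\mathbb R)/c .$$
Apply this to the image $\lambda$ of $m|_R$ under $\ell$, and let $c\uparrow1$. The set where the supremum is at least $1$ then has measure at most $m(R)$. By the area formula and Lebesgue's differentiation theorem, it contains almost all of $\ell(R)$. So the crowded values of $\ell$ form a set of measure at most $m(R)$.

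By (1), the uncrowded points of $B$ have $m$-measure at least $|\ell(K)|-m(R)$. They all lie in $B\setminus R$, which has measure $m(B)-m(R)$. Subtracting proves the lemma. ∎

Now put $p_t(x,y)=x+ty$ for $|t|\le T$. Let $\mu_t\ge m_{p_t}$ be a measurable family of finite measures on $B$, with wastes $W_t$. Given $R$, let $\Theta^\pm(z)$ be the set of $t\in[-T,T]$ for which $z$ is crowded by $R$ for $(\pm p_t,\mu_t)$. Put
$$o(z)=\tfrac12\big(|\Theta^+(z)|+|\Theta^-(z)|\big).$$

**Lemma 3.** *Let $\nu$ be a measure with $\nu\le\mu_t$ for all $t$. Let $z=(x,y)$, and let $X\subset R$ consist of points $(x',y')$ with $|x'-x|\le T|y'-y|$. Suppose that $0<y'-y\le V$ throughout $X$, or that $0<y-y'\le V$ throughout $X$. Then*
$$\nu(X)\le V\,o(z)+\tfrac12(W_T+W_{-T}).$$

*Proof.* Consider the first case. Each $z'\in X$ has a passing time $t(z')\in[-T,T]$ with
$$p_t(z'-z)=(t-t(z'))(y'-y).$$
This time lies in both $\Theta^+(z)$ and $\Theta^-(z)$.

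Let $O\supset\Theta^+(z)$ be relatively open in $[-T,T]$, and take a component of $O$ with endpoints $a<b$. The points of $X$ with passing time in this component satisfy $0\le p_b(z'-z)\le V(b-a)$.

If $b\notin O$, then $z$ is uncrowded at time $b$, so these points have $\mu_b$-measure at most $V(b-a)$. If $b\in O$, then $b=T$, and (1) bounds their measure by $V(b-a)+W_T$. Summing over the components and shrinking $O$ gives
$$\nu(X)\le V|\Theta^+(z)|+W_T .$$
Using left endpoints instead gives $\nu(X)\le V|\Theta^-(z)|+W_{-T}$. Average the two bounds. In the second case, exchange $\Theta^+$ and $\Theta^-$. ∎

## 4. The displacement estimate

In this section and the next, $K=\operatorname{conv}\Gamma$ is as in Theorem 1, and
$$T=\tfrac12,\qquad \alpha=0.044>\pi/72 .$$
Choose coordinates so that $\Gamma$ is the graph of a concave function, with left endpoint $A$, right endpoint $C$, and tangent angles in $[-\alpha,\alpha]$.

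Only countably many lines meet $B$ in positive length. Since $2\alpha$ exceeds $5^\circ$, we can rotate slightly so that all level lines of $p_T$ and $p_{-T}$ meet $B$ in null sets. For $|t|\le T$ we have $p_t(K)=[p_t(A),p_t(C)]$.

At each point of $B$ consider the two numbers $|p_T(\tau)|$ and $|p_{-T}(\tau)|$. If the smaller is less than $\frac23$ of the larger, raise it to $\frac23$ of the larger. Take the resulting numbers as the densities of $\mu_T$ and $\mu_{-T}$ with respect to $ds$. Define $\mu_t$ by affine interpolation, and put $\mu=\mu_0$.

Since $|p_t(\tau)|$ is convex in $t$, we have $\mu_t\ge m_{p_t}$. By construction,
$$\tfrac45\mu\le\mu_t\le\tfrac65\mu. \tag{3}$$
The waste $W_t$ is affine in $t$. Put $W=W_0=\frac12(W_T+W_{-T})$.

Write $z'\prec z$ if $p_T(z')<p_T(z)$ and $p_{-T}(z')>p_{-T}(z)$, that is, if $z$ overtakes $z'$. Equivalently, $|x-x'|<T(y-y')$. For $Y\subset B$ put
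$$\delta_Y(z)=\mu\{z'\in Y:z'\prec z\}-\mu\{z'\in Y:z\prec z'\}.$$
The *displacement* of $z$ is its change of rank,
$$\delta(z)=\delta_B(z)=\mu\{p_T<p_T(z)\}-\mu\{p_{-T}<p_{-T}(z)\}.$$

Let $Z$ be the set of $z\in B$ with $p_T(z)\notin p_T(K)$ or $p_{-T}(z)\notin p_{-T}(K)$. If $z'\prec z$ both lie in $B\setminus Z$, apply (1) and (3) to the two strips between them. This gives
$$\delta(z)-\delta(z')\ \ge\ \tfrac56\big(p_T(z-z')+p_{-T}(z'-z)\big)=\tfrac56(y-y')>0. \tag{4}$$

**Lemma 4.** *For every $w>W+100\mu(Z)$,*
$$\mu\big(Z\cup\{\delta>7w\}\big)\le8w .$$

*Proof.* Put $d=7w$, $k=\frac{15}8w$ and $\omega=1.26w$, so that $\omega\ge\frac54W+\mu(Z)$. We partition $B\setminus Z$ into three sets, taking level sets of $\delta$ inside $B\setminus Z$.

- Let $S_+=\{\delta>d\}$.
- If $\mu\{\delta<0\}\le k$, let $S_-=\{\delta<0\}$ and $d'=0$. Otherwise, as $\mu$ has no atoms, we can choose $d'>0$ and $\{\delta<-d'\}\subset S_-\subset\{\delta\le-d'\}$ with $\mu(S_-)=k$.
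- Let $R$ be the rest. On $R$ we have $-d'\le\delta\le d$.

Put $k_\pm=\mu(S_\pm)$. In both cases,
$$k_-\le k,\qquad k_-d'=kd'. \tag{5}$$

Define $o(z)$ using this $R$. Integrate Lemma 2 over $t$, for both signs, and use (3). This gives $\frac45\int_{B\setminus R}o\,d\mu\le W$, and so
$$\tfrac32\int_{S_+\cup S_-}o\,d\mu\le k. \tag{6}$$

For $z\in S_+$, let $X=\{z'\in R:z'\prec z\}$. By the definition of $\delta$,
$$\mu(X)\ge\delta(z)-\delta_{S_+}(z)-k_--\mu(Z).$$
By (4), Lemma 3 applies with $V=\frac65(\delta(z)+d')$ and $\nu=\frac45\mu$. It gives
$$\tfrac32\,o\ \ge\ \frac{\delta-k_--\omega}{\delta+d'}-\frac{\delta_{S_+}}{\delta+d'}\qquad\text{on }S_+. \tag{7}$$
For $z\in S_-$, take $X=\{z'\in R:z\prec z'\}$ and $V=\frac65(d-\delta(z))$. The same argument gives
$$\tfrac32\,o\ \ge\ \frac{-\delta-k_+-\omega}{d-\delta}+\frac{\delta_{S_-}}{d-\delta}\qquad\text{on }S_-. \tag{8}$$

For $Y\subset B\setminus Z$ and bounded $f$,
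$$\int_Y f(\delta)\,\delta_Y\,d\mu=\iint_{z,z'\in Y,\ z'\prec z}\big(f(\delta(z))-f(\delta(z'))\big)\,d\mu\,d\mu .$$
By (4), this is nonnegative for increasing $f$ and nonpositive for decreasing $f$. Hence the last terms of (7) and (8), with their signs, have nonnegative integrals.

The first fraction in (7) increases with $\delta\ge d$, and the first fraction in (8) increases with $-\delta\ge d'$. So (6) yields
$$k(d+d')\ \ge\ k_+(d-k_--\omega)+k_-(d'-k_+-\omega).$$
By (5), the terms containing $d'$ cancel, and we obtain $k_+(d-2k-\omega)\le k(d+\omega)$. Therefore
$$k_+\le\frac{1.875\cdot8.26}{1.99}\,w<7.8w .$$
Adding $\mu(Z)\le w/100$ completes the proof. ∎

## 5. Proof of Theorem 1

The arc $\Gamma$ is connected, so it is a barrier for its convex hull. We must prove the lower bound and uniqueness. Put
$$e(\varphi)=1-\cos\big(\max\{|\varphi|-\alpha,\,0\}\big),\qquad E=\int_B e(\varphi)\,ds,$$
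$$U=\int_B\cos\varphi\,ds-p_0(C-A),\qquad \Delta(\beta)=m_\beta(B)-m_\beta(\Gamma),$$
where $m_\beta(\Gamma)$ is the total variation of $n_\beta$ along $\Gamma$. Then $U,E\ge0$, and (2) gives
$$2(|B|-|\Gamma|)=\int_{-\alpha}^{\alpha}\Delta\,d\beta+\int_\alpha^{\pi-\alpha}\Delta\,d\beta. \tag{9}$$

### Step 1: the cost in the directions $\alpha\le\beta\le\pi-\alpha$

Direct integration gives
$$\int_\alpha^{\pi-\alpha}|\sin(\varphi-\beta)|\,d\beta=2\cos\alpha\cos\varphi+2e(\varphi).$$
Since $e=0$ on $\Gamma$,
$$\int_\alpha^{\pi-\alpha}\Delta\,d\beta=2U\cos\alpha+2E. \tag{10}$$

We next show that this cost controls $W$. For $b>0$ and $a>b\tan\alpha$,
$$b|\sin\varphi|-a\cos\varphi\le r\,e(\varphi),\qquad\text{where } r=\frac{a^2+b^2}{2(a\cos\alpha-b\sin\alpha)}. \tag{11}$$
Indeed, the left side is negative for $|\varphi|\le\alpha$. For $|\varphi|>\alpha$, observe that the vector $(-a,b)+r(\cos\alpha,\sin\alpha)$ has norm $r$, and take its scalar product with $(\cos\varphi,|\sin\varphi|)$.

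For $(a,b)=(1,\frac12)$, $(\frac16,\frac5{12})$ and $(\frac14,1)$, the values of $r$ are less than $0.7$, $0.7$ and $2.6$ respectively. The density of $\mu$ is
$$\max\Big\{\cos\varphi,\ \tfrac12|\sin\varphi|,\ \tfrac56\cos\varphi+\tfrac5{12}|\sin\varphi|\Big\}.$$
By (11), this is at most $\cos\varphi+0.7e(\varphi)$. Hence
$$W\le U+0.7E. \tag{12}$$

### Step 2: a point of small displacement acts like a point on a path from $A$ to $C$

Fix $w>W+100\mu(Z)$ and let $Y=Z\cup\{z\in B:\delta(z)>7w\}$. Let $z\in(B\setminus Y)\cup\{A\}$. Then $p_{\pm T}(z)\in p_{\pm T}(K)$ and $\delta(z)\le7w$. For $z=A$, the last inequality follows from $\delta(A)\le\mu(Z)$.

We claim that, for $|\beta|\le\alpha$,
$$m_\beta(B)\ \ge\ n_\beta(2z-A-C)-16.05\,w. \tag{13}$$

Put $c=\tan\beta$, $\lambda_\pm=1\mp c/2$ and $\ell(x,y)=y-cx$. Then $\ell=\lambda_+p_T-\lambda_-p_{-T}$. Define the signed measure
$$\xi=\lambda_+\mu_T-\lambda_-\mu_{-T}.$$

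We have $|\xi|\le m_\ell$. Before the densities are modified, this is the triangle inequality. Since $\frac23\le\lambda_+/\lambda_-\le\frac32$, raising the smaller density moves the weighted difference towards zero without changing its sign.

Comparing coefficients also gives
$$\lambda_+\mu_T+\lambda_-\mu_{-T}=\big(2-\tfrac{c^2}2\big)\mu-\tfrac c2\,\xi. \tag{14}$$

The level lines of $p_{\pm T}$ through $z$ split $B$ into four parts. Let $B_\leftarrow$ be the part where both functionals are smaller than at $z$, and $B_\rightarrow$ the part where both are larger. The others are $B_\downarrow=\{z'\prec z\}$ and $B_\uparrow=\{z\prec z'\}$. By (1),
$$\mu_T(B_\leftarrow\cup B_\downarrow)-\mu_T(B_\rightarrow\cup B_\uparrow)\ \ge\ p_T(2z-A-C)-W_T,$$
$$\mu_{-T}(B_\rightarrow\cup B_\downarrow)-\mu_{-T}(B_\leftarrow\cup B_\uparrow)\ \ge\ -p_{-T}(2z-A-C)-W_{-T}.$$
Add these with weights $\lambda_+$ and $\lambda_-$. The right side is at least $\ell(2z-A-C)-(2+|c|)w$. By (14), the left side equals
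$$\xi(B_\leftarrow)-\xi(B_\rightarrow)-\tfrac c2\big(\xi(B_\downarrow)-\xi(B_\uparrow)\big)+\big(2-\tfrac{c^2}2\big)\delta(z),$$
which is at most $m_\ell(B)+14w$. Multiplying by $\cos\beta$ proves (13).

### Step 3: the possible saving in the directions $|\beta|\le\alpha$

Let $H=\max_K n_\beta$. Since $\Gamma$ is concave, $m_\beta(\Gamma)=2H-n_\beta(A+C)$.

Let $H'$ be the supremum of $n_\beta$ on $(B\setminus Y)\cup\{A\}$. If $H'<H$, then almost every value in $(H',H)$ is taken by $n_\beta$ on $Y$. So in every case $H-H'\le m_\beta(Y)$, and (13) gives
$$\Delta(\beta)\ge-16.05\,w-2m_\beta(Y). \tag{15}$$

For $|\varphi|\ge\alpha$, the mean of $|\sin(\varphi-\beta)|$ over $|\beta|\le\alpha$ is at most $|\sin\varphi|$. For $|\varphi|<\alpha$, it is at most $2\alpha<\frac14\cos\varphi$. By (11), the mean is therefore always at most $\frac14\cos\varphi+2.6e(\varphi)$.

Lemma 4 gives $\int_Y\cos\varphi\,ds\le\mu(Y)\le8w$. So the mean of $m_\beta(Y)$ is at most $2w+2.6E$, and (15) yields
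$$\int_{-\alpha}^\alpha\Delta\,d\beta\ \ge\ -2\alpha\,(20.05\,w+5.2E). \tag{16}$$

Now combine (9), (10), (12) and (16), and let $w\downarrow W+100\mu(Z)$. We have
$$20.05\cdot0.7+5.2<20.05,\qquad 20.05\,\alpha<0.883,\qquad \cos\alpha>0.999 .$$
It follows that
$$|B|-|\Gamma|\ \ge\ \tfrac1{10}(U+E)-100\,\mu(Z). \tag{17}$$

### Step 4: removing $Z$

Prolong $\Gamma$ along its two end tangents by segments of length $N$, obtaining $\Gamma_N$. Add the same segments to $B$, obtaining $B_N$. The arc $\Gamma_N$ satisfies the same hypotheses, $B_N$ is a cover of its convex hull, and
$$|B_N|-|\Gamma_N|\le|B|-|\Gamma|.$$
The corresponding sets $Z_N$ lie in $B$ and decrease to the empty set. Applying (17) to $B_N$ and letting $N\to\infty$ proves $|B|\ge|\Gamma|$.

### Step 5: uniqueness

Suppose a barrier has length $|\Gamma|$. The cover $B$ obtained from it in Section 2 then has length $|\Gamma|$ and contains almost all of it.

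Since $|B_N|\ge|\Gamma_N|$, the added segments meet $B$ in a null set. So $B_N$ has the same values of $U$ and $E$ as $B$. Letting $N\to\infty$ in (17) gives $U=E=0$. By (12), $W_{\pm T}=0$, and then $Z$ is null by (1).

Lemma 4 with $w\downarrow0$ now gives $\delta\le0$ almost everywhere. By antisymmetry $\int\delta\,d\mu=0$, so $\delta=0$ almost everywhere.

By (4), no two points of $B_0=\{z\in B\setminus Z:\delta(z)=0\}$ are related by $\prec$. By the definition of $Z$, this remains true after adding $A$ and $C$. The $x$-coordinates of $B_0$ fill almost all of $p_0(K)$. Hence $B$ agrees, up to a null set, with a $2$-Lipschitz graph $G$ from $A$ to $C$.

Every projection of $G$ contains that of $K$, so $K\subset\operatorname{conv}G$. The closed curve formed by $G$ and the segment $CA$ has length $p$. A closed curve is at least as long as the perimeter of its convex hull, with equality only if it traces the boundary of that hull. Therefore $\operatorname{conv}G=K$ and $G=\Gamma$. ∎

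## 6. Proof of Theorem 2

Scale so that $p=2$, and write $L=|B|=1+\varepsilon$. Suppose that $\varepsilon<Q^2/48$. The isoperimetric inequality for quadrilaterals gives $Q\le\frac14$. Hence $\varepsilon<Q/192$ and $L<1.0014$.

**Two transversal parts.** Write $\times$ for the determinant. There are chord vectors $d_1,d_2$ of $K$ with $|d_1\times d_2|=2Q$. Choose signs $\sigma=\pm1$ on $B$ with $\sigma\tau\times d_2\ge0$, and put $v=\int\sigma\tau\,ds$. Then choose signs $\sigma'$ with $v\times\sigma'\tau\ge0$, and put $v'=\int\sigma'\tau\,ds$. Two applications of (1) give
$$2Q\le v\times d_2\le v\times v'.$$
Let $S=\{\sigma=\sigma'\}$ and $R=B\setminus S$. Expanding $v\times v'$ shows that
$$J:=\int_S\int_R|\tau(z)\times\tau(z')|\,ds'\,ds\ \ge\ Q .$$

A closed curve of length $2$ lies in a disc of radius $\frac12$, so $K$ does too. Delete from $S$ and $R$ all points outside the concentric disc of diameter $D=1.1$. By Lemma 1, the deleted length is at most $11\varepsilon$. After the deletion,
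$$J\ge Q-11\varepsilon L>0.942\,Q. \tag{18}$$

For $z\in S$, let $\psi=\psi(z')$ be the argument of $z'-z$, and put
$$f(z)=\int_R|\sin(\varphi(z')-\psi)|\,ds'.$$
Define $f$ on $R$ by exchanging the roles of $S$ and $R$. Since $|\sin|$ is subadditive,
$$J\le\int_{S\cup R}f\,ds. \tag{19}$$

**Few crowded directions.** For $z\in S$, let $\Theta(z)$ be the set of $\theta\in\mathbb R/2\pi\mathbb Z$ for which $z$ is crowded by $R$ for $(n_\theta,m_\theta)$. Put $u(z)=\min\{|\Theta(z)|,1\}$.

The integral of $|\sin|$ over a subset of the circle of measure $u\le1$ is at least $4(1-\cos(u/4))\ge\frac4{33}u^2$. By (2), the waste integrates over the circle to $4\varepsilon$. So Lemma 2 gives
$$\int_S u^2\,ds\le33\varepsilon. \tag{20}$$

**A rotating version of Lemma 3.** We claim that, for $z\in S$,
$$2f(z)\le(D+|R|)\,u(z). \tag{21}$$
If $u(z)=1$, this follows from $f\le|R|\le D$. Otherwise take an open set $O\supset\Theta(z)$ of measure less than $1$, and a component $(\theta_1,\theta_2)$ of length $h$.

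Let $X_+$ and $X_-$ consist of the $z'\in R$ for which $\psi$ and $\psi+\pi$, respectively, lie in this component. Let $r_\pm$ be the supremum of $|z'-z|$ over $X_\pm\cup\{z\}$. Projecting onto the bisector of this double sector gives $(r_++r_-)\cos(h/2)\le D$.

On $X_+$ we have $0\le n_{\theta_1}(z'-z)\le r_+\sin h$, and on $X_-$ we have $0\le n_{\theta_2}(z'-z)\le r_-\sin h$. The point $z$ is uncrowded at $\theta_1$ and at $\theta_2$, so
$$m_{\theta_1}(X_+)+m_{\theta_2}(X_-)\le(r_++r_-)\sin h\le Dh .$$

Sum over the components. Both $\psi$ and $\psi+\pi$ lie in $\Theta(z)$, so each $z'\in R$ is counted in two different components. In each, its weight is at least $|\sin(\varphi(z')-\psi)|$ minus the length of that component. Thus $2f(z)-|O||R|\le D|O|$. Shrinking $O$ proves (21).

**Conclusion.** The estimates (20) and (21) also hold with $S$ and $R$ exchanged. By (19) and Cauchy–Schwarz,
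$$J\le\tfrac12\sqrt{33\varepsilon}\,\Big((D+|R|)\sqrt{|S|}+(D+|S|)\sqrt{|R|}\Big).$$
The expression in large parentheses equals $(D+\sqrt{|S||R|})(\sqrt{|S|}+\sqrt{|R|})$, which is at most $(D+L/2)\sqrt{2L}<2.266$. Hence
$$J<1.133\sqrt{33/48}\;Q<0.94\,Q,$$
contradicting (18). ∎

## 7. Proof of Theorem 3

Let $K=[-\frac12,\frac12]^2$, and suppose that $|B|\le2.01$. Put
$$a=\max(|\tau_x|,|\tau_y|),\qquad \sigma=\min(|\tau_x|,|\tau_y|)/a,\qquad \rho=a\,ds,\qquad \nu=(1-\sigma)\rho .$$
Write $\rho(B)=2+\eta$ and $q=\int\sigma\,d\rho$. The number $\eta$ is the mean of the wastes of $m_{x+y}$ and $m_{x-y}$, so $0\le\eta\le0.01$.

Since $|B|=\int\sqrt{1+\sigma^2}\,d\rho$, we have
$$|B|^2\ge\rho(B)^2+q^2,\qquad |B|\ge\rho(B)+(\sqrt2-1)\int\sigma^2d\rho .$$
Therefore
$$q\le\sqrt{4.02(0.01-\eta)}\le0.201-10\eta,\qquad \int\sigma^2d\rho\le2.42(0.01-\eta). \tag{22}$$

**Many pairs.** Let $R=\{|\tau_x|\ge|\tau_y|\}$ and $S=B\setminus R$. Then $\nu(R)=\int_B|\tau_x|\,ds-q\ge1-q$. Likewise $\nu(S)\ge1-q$. Moreover $\nu(R)+\nu(S)\ge2-q$.

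Delete from $R$ and $S$ all points outside $[-0.7,0.7]^2$. From these points $K$ is seen under an angle at most $2\arctan2.5$, so by Lemma 1 the deleted length is at most $0.14$. Both $\nu(R)$ and $\nu(S)$ are now at least $0.86-q>0$, and their sum is at least $1.86-q$. Consequently
$$\nu(R)\nu(S)\ge0.86-q\ge0.659+10\eta. \tag{23}$$

**Few pairs.** Apply Section 3 with $T=1$ and $\mu_t=m_{p_t}\ge\nu$. For $z\in S$, use Lemma 3 for the points above $z$ with $V=0.7-y$, and for those below with $V=0.7+y$. This gives
$$\nu\{z'\in R:|x-x'|\le|y-y'|\}\le1.4\,o(z)+2\eta .$$
Exchanging $x$ with $y$ and $S$ with $R$ defines $o$ on $R$ and gives the corresponding bound there. Every pair in $S\times R$ is counted by at least one of the two bounds, so
$$\nu(R)\nu(S)\le1.4\int_{S\cup R}o\,d\rho+4.02\,\eta. \tag{24}$$

At a point of $S$, the density $|\tau_x+t\tau_y|$ has the form $a|t-t_0|$. Its integral over a set of times of measure $u$ is at least $au^2/4$. By convexity, the mean of its integrals over $\Theta^+$ and $\Theta^-$ is at least $a\,o^2/4$. The same holds on $R$ with the coordinates exchanged. Also
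$$\int_{-1}^1\big(|\tau_x+t\tau_y|+|\tau_y+t\tau_x|\big)dt=a(3+\sigma^2),\qquad \int_{-1}^1|p_t(K)|\,dt=3 .$$
Integrate Lemma 2 over both families of projections and use (22):
$$\tfrac14\int_{S\cup R}o^2\,d\rho\le3\eta+\int\sigma^2d\rho\le0.0242+0.58\,\eta .$$
By Cauchy–Schwarz, (24) becomes
$$\nu(R)\nu(S)\le1.4\sqrt{8.04\,(0.0242+0.58\eta)}+4.02\,\eta\le0.618+11.5\,\eta .$$
Together with (23), this forces $\eta>0.027$, contradicting $\eta\le0.01$. ∎
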